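\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\RE}[2]{\mathcal{R}(#1\,\|\,#2)}
\newcommand{\RER}[2]{\mathcal{H}(#1\,\|\,#2)}
\newcommand{\DD}[2]{\mathcal{D}(#1\,\|\,#2)}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\I}{\mathcal{I}}

\title{Path-space information bounds without exponential moments\\ or a smooth stationary measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The path-space information bounds of Dupuis, Katsoulakis, Pantazis and Plech\'a\v{c} control the steady-state bias of an observable by the relative entropy rate $H$. They require a finite limiting cumulant generating function, and the associated sensitivity bound requires a stationary measure that is smooth in the parameters. We obtain bounds that need neither hypothesis. For two reversible processes the bias is at most $\sqrt{2\bar\tau H}/(1-D)$, where $\bar\tau$ is a weighted mean of the two integrated autocorrelation times and $1-D$ measures the overlap of the steady states. There is no remainder and no mixing assumption, and the constant is optimal for every $D$. For irreversible dynamics the bound holds with finite-time variances and an extra factor $1+\sqrt D$, whose order is optimal. Under a central limit theorem, the leading constant involves only the nominal variance, provided the true variance stays bounded. Finally, for any dominated family of stationary Markov processes, the path Fisher information bound holds at all but countably many of the points where the sensitivity index exists. Any countable set can be exceptional.
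\end{abstract}

\section{Introduction}

In this paper we bound the steady-state bias and the parametric sensitivity of observables of stochastic dynamics in terms of the relative entropy rate (RER) and the integrated autocorrelation time (IAT). The bounds hold for finite perturbations and involve only second moments of the observable. They therefore apply to queue lengths, to polynomial observables of reaction networks and to slowly mixing dynamics.

Let $P$ be a stationary Markov ``nominal'' model with marginal $\mu$, and let $Q$ be a stationary ``true'' model with marginal $\nu$. Write $H=\RER QP$ for the RER and $\Delta=\E_\nu[f]-\E_\mu[f]$ for the bias of an observable $f$. Building on \cite{CD}, Dupuis, Katsoulakis, Pantazis and Plech\'a\v{c} \cite[Theorem 3.4]{DKPP} proved the uncertainty quantification (UQ) bound
\begin{equation}\label{old:uq}
\pm\Delta\le\inf_{c>0}\frac{\Lambda(\pm c)+H}{c},
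\end{equation}
where $\Lambda$ is the limiting centered cumulant generating function of the time integral of $f$ under $P$. (We use the numbering of the arXiv version.) When $\Lambda$ is smooth, the leading term for small $H$ is $\sqrt{2\tau(P)H}$, with $\tau(P)$ the IAT. For a parametric family with path Fisher information matrix (FIM) $\I_{\mathcal H}$, they also proved \cite[Theorem 3.9]{DKPP} that the derivative $S_{f,v}(\mu^\theta)$ of the stationary mean in the direction $v$ satisfies
\begin{equation}\label{old:sens}
|S_{f,v}(\mu^\theta)|\le\sqrt{\tau(P^\theta)}\,\sqrt{v^T\I_{\mathcal H}(P^\theta)v}.
\end{equation}
Two hypotheses limit these results. The bound \eqref{old:uq} needs $\Lambda$ to be finite near the origin, which fails already for the length of a single queue. The bound \eqref{old:sens} assumes that the stationary measure, which is usually unknown, is $C^3$ in $\theta$ \cite[Condition 3.2]{DKPP}.

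Later work on \eqref{old:uq} has relied on exponential moments. The cumulant generating function is estimated by concentration inequalities in \cite{GKRW} and by functional inequalities in \cite{BRB,Birrell}. The result closest to ours is due to Birrell and Rey-Bellet \cite{BRB}: for bounded $f$ and reversible $P$ with a spectral gap, $|\Delta|\le\sqrt{2\tau(P)H}+CH$, where $C$ depends on the gap and on $\|f\|_\infty$. On countable Markov shifts, R\"uhr and Sarig \cite{RS} obtained the sharp leading constant for bounded H\"older observables under strong positive recurrence. The same linearized bound is known in physics as the fluctuation--response inequality \cite{DS}. Static bounds that use only variances are available \cite{NS}, but the classical inequalities of this type degenerate as the time horizon grows \cite{KRW}. As for \eqref{old:sens}, regularity of the stationary measure has been derived from spectral gaps \cite{HM} and from Lyapunov conditions \cite{RG}.

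Our first result (Theorem~\ref{thm:uq}) consists of the inequalities
\begin{equation}\label{intro:uq}
|\Delta|\le\frac{\sqrt{2\bar\tau H}}{1-D}\quad\text{($P$, $Q$ reversible)},\qquad\qquad
|\Delta|\le\frac{\sqrt{2\bar\tau^*H}}{1-\sqrt D}\quad\text{(in general)}.
\end{equation}
Here $\bar\tau=\frac23\tau(P)+\frac13\tau(Q)$, and $\bar\tau^*$ is the same mean of the largest finite-time IATs. The divergence $D$ of $\nu$ from $\mu$ is at most their total variation distance and at most $\frac49$ of their relative entropy. In discrete time, the first inequality uses the divergence between the laws of two consecutive states. Unlike \eqref{old:uq}, these bounds use the variance of the true model. Some such information is necessary, since without it the worst-case bias can be infinite for every $H>0$.

To leading order, an arbitrary bound on that variance is enough. If $f$ obeys a central limit theorem under $P$, the true variances are bounded, and the steady states do not become singular, then as $H\to0$
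\begin{equation}\label{intro:lin}
(1-\TV{\nu-\mu})\,\Delta^2\le(2\tau(P)+o(1))\,H
\end{equation}
(Theorem~\ref{thm:lin}). For geometrically ergodic nominal models this determines the worst-case bias to first order (Corollary~\ref{cor:worst}).

Our last result (Theorem~\ref{thm:sens}) removes the smoothness of the stationary measure from \eqref{old:sens}. We assume only that the stationary measures have densities with respect to a common measure. Then, along any line in parameter space, \eqref{old:sens} fails at no more than countably many points. If the stationary mean is continuous, the bound can also be integrated in $\theta$.

The main new tool is a chain rule for $D$ in which each time step costs a multiple of the RER, with the sharp constant. Several other ideas come from statistics. Comparing two models over a time of order $1/H$ is Le Cam's two-point method \cite{LeCam}, and the proof of \eqref{intro:lin} adapts the testing argument behind Bahadur efficiency \cite{Bahadur}. Theorem~\ref{thm:sens} has two precedents. Simons and Woodroofe \cite{SW} proved the Cram\'er--Rao inequality almost everywhere, and Vovk \cite{Vovk} showed, under a uniform form of local asymptotic normality, that points of superefficiency are countable. Here no such uniformity is assumed, and the initial law depends on $\theta$ in an unknown way.

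We close with examples that test the constants and show that the remaining hypotheses cannot be dropped. Continuous time is treated in Appendix~\ref{app}.

\section{Uncertainty quantification inequalities based on variances}

\subsection{A bounded divergence of probability measures}
We write $\RE QP$ for the relative entropy and $\TV{Q-P}=\sup_A|Q(A)-P(A)|$. Integrals are also written $\mu(f)$, and $0/0=0$.

\begin{definition}
If $P$ and $Q$ have densities $s$ and $t$ with respect to a measure $\lambda$, let
\begin{equation}\label{def:D}
\DD QP=\frac23\int\frac{(t-s)^2}{2s+t}\,d\lambda=1-\int\frac{3st}{2s+t}\,d\lambda .
\end{equation}
\end{definition}

The two expressions agree because $\frac{2(t-s)^2}{3(2s+t)}+\frac{3st}{2s+t}=\frac{s+2t}{3}$. Up to normalization, $\mathcal D$ is one of the skewed $\chi^2$-divergences of Gy\"orfi and Vajda \cite{GV}. Since $3st/(2s+t)\ge\min(s,t)$,
\begin{equation}\label{D:tv}
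\DD QP\le\TV{Q-P}.
\end{equation}
In particular $\DD QP<1$ unless $P$ and $Q$ are mutually singular.

The next lemma is the Chapman--Robbins inequality applied to a mixture, as in \cite{NS}.

\begin{lemma}\label{lem:static}
If $f\in L^2(P)\cap L^2(Q)$ and $\DD QP\le y<1$, then
\[
(\E_Q[f]-\E_P[f])^2\le\frac92\,\frac{y}{1-y}\Big(\frac23\Var_P(f)+\frac13\Var_Q(f)\Big).
\]
\end{lemma}

\begin{proof}
Let $M=\frac23P+\frac13Q$ and $\delta=\E_Q[f]-\E_P[f]=\int(f-\E_M[f])(t-s)\,d\lambda$. The Cauchy--Schwarz inequality gives $\delta^2\le\frac92\,y\,\Var_M(f)$. Substitute $\Var_M(f)=\frac23\Var_P(f)+\frac13\Var_Q(f)+\frac29\delta^2$ and rearrange.
\end{proof}

\subsection{A chain rule}
The weights in \eqref{def:D} are chosen for the following inequality. Its special case $s=t$ is used in a standard proof of Pinsker's inequality \cite{Tsybakov}. Let $\ell(z)=z\log z-z+1$.

\begin{lemma}\label{lem:scalar}
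For all $s,t,z\ge0$,
\[
\frac{27s^2t^2(z-1)^2}{(2s+t)^2(2s+tz)}\le2t\,\ell(z).
\]
\end{lemma}

\begin{proof}
We may assume $s,t>0$. Let $z_r=1+r(z-1)$. The arithmetic--geometric mean inequality gives $(2s+tz_r)^3\ge27s^2tz_r$. Hence, by Taylor's formula for $\ell$,
\[
\ell(z)=(z-1)^2\int_0^1\frac{1-r}{z_r}\,dr\ge27s^2t(z-1)^2\int_0^1\frac{1-r}{(2s+tz_r)^3}\,dr .
\]
Now use $\int_0^1(1-r)(A+r(B-A))^{-3}dr=1/(2A^2B)$ with $A=2s+t$ and $B=2s+tz$.
\end{proof}

\begin{theorem}[Chain rule]\label{thm:chain}
Let $P=\mu\otimes p$ and $Q=\nu\otimes q$ be probability measures on a product of two Polish spaces, and suppose that $h=\int\RE{q(x,\cdot)}{p(x,\cdot)}\,\nu(dx)<\infty$. Let $M=\frac23P+\frac13Q$, $U=dQ/dM$ and $u=d\nu/d(\frac23\mu+\frac13\nu)$. Then
\begin{equation}\label{increment}
\int\big(U(x,y)-u(x)\big)^2\,dM\le\tfrac89\,h,
\end{equation}
and consequently
\begin{equation}\label{chain}
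\DD QP\le\DD\nu\mu+\tfrac49\,h .
\end{equation}
\end{theorem}

\begin{proof}
Let $s,t$ be the densities of $\mu,\nu$ with respect to $\lambda=\mu+\nu$, and let $z=dQ/d(\nu\otimes p)$. With respect to $\lambda\otimes p$, the measures $P,Q,M$ have densities $s$, $tz$, $(2s+tz)/3$. Thus, $M$-almost everywhere,
\[
U-u=\frac{3tz}{2s+tz}-\frac{3t}{2s+t}=\frac{6st(z-1)}{(2s+t)(2s+tz)} .
\]
By Lemma~\ref{lem:scalar}, the left side of \eqref{increment} is at most $\frac{12}{27}\int2t\,\ell(z)\,d(\lambda\otimes p)=\frac89h$.

By \eqref{def:D}, $\Var_M(U)=2\DD QP$ and $\Var_M(u)=2\DD\nu\mu$. Since $u$ is the conditional expectation of $U$ given $x$ under $M$, the difference of these variances is the left side of \eqref{increment}. This proves \eqref{chain}.
\end{proof}

When the first factor is a single point, \eqref{chain} reads
\begin{equation}\label{D:re}
\DD QP\le\tfrac49\RE QP .
\end{equation}

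\section{Path-space UQ inequalities and sensitivity bounds}

\subsection{Information and variance in path space}
Let $P$ be the law of a stationary Markov chain $(X_n)_{n\ge0}$ on a Polish space, with kernel $p$ and marginal $\mu$. Let $Q$ be the law of a stationary process with marginal $\nu$. We do not assume that $Q$ is Markov unless we say so. The numbers
\[
h_n=\E_Q\big[\RE{Q(X_n\in\cdot\mid X_0,\dots,X_{n-1})}{p(X_{n-1},\cdot)}\big],\qquad n\ge1,
\]
are nondecreasing, by convexity and stationarity. The RER is $\RER QP=\lim_nh_n$. If $Q$ is Markov with kernel $q$, it equals $\int\RE{q(x,\cdot)}{p(x,\cdot)}\nu(dx)$, as in \cite{DKPP}. With a superscript $x$ for conditioning on $X_0=x$, the chain rule for relative entropy gives
\begin{equation}\label{cond:re}
\int\RE{Q^x_{[0,n]}}{P^x_{[0,n]}}\,\nu(dx)=h_1+\dots+h_n\le n\,\RER QP .
\end{equation}

We fix an observable $f$, integrable under every stationary marginal considered, and define
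\[
\tau_T(P)=\frac1T\Var_P\Big(\sum_{i=0}^{T-1}f(X_i)\Big),\qquad
\tau(P)=\limsup_{T\to\infty}\tau_T(P),\qquad
\tau^*(P)=\sup_{T\ge1}\tau_T(P),
\]
and similarly for $Q$. All three are taken to be $+\infty$ if $f$ is not square integrable. Thus $\tau^*$ is finite if and only if the IAT $\tau$ is finite. They are equal when the autocovariances of $f$ are nonnegative. A bar denotes the weighted mean over the two models, for example $\bar\tau^*=\frac23\tau^*(P)+\frac13\tau^*(Q)$. Throughout,
\[
\Delta=\nu(f)-\mu(f),\qquad H=\RER QP,\qquad D=\DD\nu\mu .
\]

We need approximate solutions of the Poisson equation. The averaging used below is familiar from martingale approximation \cite{WW}.

\begin{lemma}\label{lem:poisson}
Suppose $\tau(P)<\infty$ and let $\eta>0$. There is $g\in L^2(\mu)$ such that, with $\xi(x,y)=g(y)-pg(x)$,
\begin{equation}\label{poisson}
f(x)-\mu(f)+g(y)-g(x)=\xi(x,y)+e(x),
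\end{equation}
where $\|\xi\|^2_{L^2(\mu\otimes p)}\le\tau(P)+\eta$ and $\|e\|_{L^2(\mu)}\le\eta$.
\end{lemma}

\begin{proof}
Let $\tilde f=f-\mu(f)$, $g_n=\sum_{j=0}^{n-1}p^j\tilde f$ and $\xi_n(x,y)=g_n(y)-pg_n(x)$. For $g=\frac1N\sum_{n=1}^Ng_n$, equation \eqref{poisson} holds with $\xi=\frac1N\sum_{n=1}^N\xi_n$ and $e=\frac1N\sum_{n=1}^Np^n\tilde f$. The terms on the right of the identity
\[
\sum_{j=1}^N\tilde f(X_j)=Ne(X_0)+\sum_{j=1}^N\xi_{N-j+1}(X_{j-1},X_j)
\]
are orthogonal. Hence $\tau_N(P)=N\|e\|^2+\frac1N\sum_n\|\xi_n\|^2\ge N\|e\|^2+\|\xi\|^2$. Take $N$ large.
\end{proof}

\subsection{Finite and infinite time UQ bounds}

\begin{theorem}[UQ bounds]\label{thm:uq}
Assume $H<\infty$.

\noindent{\rm(a) (Finite-time regime)} If $\bar\tau_T<\infty$ and $D+\frac49(T-1)H\le y<1$, then
\[
\Delta^2\le\frac{9\bar\tau_T}{2T}\,\frac{y}{1-y}.
\]
{\rm(b) (Infinite time)} If $\bar\tau<\infty$ and $D<1$, then
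\[
|\Delta|\le\frac{\sqrt{2\bar\tau^*H}}{1-\sqrt D}.
\]
{\rm(c) (Reversible dynamics)} If $P$ and $Q$ are reversible Markov chains and $\bar\tau<\infty$, then
\[
(1-D_1)\,|\Delta|\le\sqrt{2\bar\tau H},\qquad\text{where}\quad D_1=\DD{\nu\otimes q}{\mu\otimes p}\le D+\tfrac49H .
\]
\end{theorem}

\begin{proof}
(a) Apply Theorem~\ref{thm:chain} with $X_0$ as the first coordinate and $(X_1,\dots,X_{T-1})$ as the second. By \eqref{cond:re}, $\DD{Q_{[0,T-1]}}{P_{[0,T-1]}}\le y$. Now apply Lemma~\ref{lem:static} to $\frac1T\sum_{i<T}f(X_i)$.

(b) Let $\eta>H$ and $D<y<1$. Part (a) gives
\begin{equation}\label{window}
\Delta^2\le2\bar\tau_T\,\eta\,\frac{y}{(y-D)(1-y)}\qquad\text{for}\quad T=\Big\lceil\frac{9(y-D)}{4\eta}\Big\rceil .
\end{equation}
Bound $\bar\tau_T$ by $\bar\tau^*$ and let $\eta\downarrow H$. Then take $y=\sqrt D$ if $D>0$, and let $y\downarrow0$ if $D=0$.

(c) The bound on $D_1$ is \eqref{chain}. Let $\alpha_P=\mu\otimes p$ and $\alpha_Q=\nu\otimes q$, and let $M,U,u$ be as in Theorem~\ref{thm:chain} for this pair. Then $0\le U\le3$ and $d\alpha_P/dM=(3-U)/2$. Define the measure
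\[
\gamma=U\alpha_P=\tfrac12(3-U)\,\alpha_Q .
\]
By \eqref{def:D} its mass is $1-D_1$. Reversibility means that $\alpha_P$ and $\alpha_Q$ are symmetric. So $\gamma$ is symmetric, and its two marginals coincide; call them $\gamma_1$.

Apply Lemma~\ref{lem:poisson} to each chain, obtaining $\xi_P,e_P$ and $\xi_Q,e_Q$, and integrate \eqref{poisson} against $\gamma$. Every term is integrable because $\gamma\le3\alpha_P$ and $\gamma\le\frac32\alpha_Q$. The terms $g(y)-g(x)$ integrate to zero. Moreover $\alpha_P(u\xi_P)=0$ and $\alpha_Q((3-u)\xi_Q)=0$, since each $\xi$ has conditional mean zero given $x$. Therefore
\begin{align*}
\gamma_1(f)-(1-D_1)\mu(f)&=\alpha_P\big((U-u)\xi_P\big)+\gamma_1(e_P),\\
\gamma_1(f)-(1-D_1)\nu(f)&=-\tfrac12\alpha_Q\big((U-u)\xi_Q\big)+\gamma_1(e_Q).
\end{align*}
Subtracting, and using the Cauchy--Schwarz inequality and \eqref{increment}, we get
\begin{align*}
(1-D_1)|\Delta|&\le\tfrac32\Big|\tfrac23\alpha_P\big((U-u)\xi_P\big)+\tfrac13\alpha_Q\big((U-u)\xi_Q\big)\Big|+\tfrac92\eta\\
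&\le\tfrac32\sqrt{\tfrac89H}\,\sqrt{\bar\tau+\eta}+\tfrac92\eta .
\end{align*}
Let $\eta\downarrow0$.
\end{proof}

\subsection{Linearization of the UQ bounds}
We now fix $P$ and let the RER tend to zero. The following condition takes the place of the G\"artner--Ellis condition \cite[Condition 3.3]{DKPP}.

\begin{condition}\label{con:clt}
Let $S_T=\sum_{i<T}(f(X_i)-\mu(f))$. Under $P$, $S_T/\sqrt T$ converges in law to $N(0,\sigma^2)$ for some $\sigma\ge0$.
\end{condition}

By Fatou's lemma, $\sigma^2\le\tau(P)$. Let $\beta_n=\int\TV{p^n(x,\cdot)-\mu}\,\mu(dx)$. If $\beta_n\to0$, as for every aperiodic positive Harris chain, then Condition~\ref{con:clt} already follows from $\tau(P)<\infty$ \cite{Chen,Peligrad}.

\begin{theorem}[Linearization]\label{thm:lin}
Assume Condition~\ref{con:clt}. Let $Q_k$ be stationary processes with marginals $\nu_k$, biases $\Delta_k$ and $H_k=\RER{Q_k}P\to0$. Suppose that $w_k=1-\TV{\nu_k-\mu}\ge w_*>0$ and that one of the following holds:
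\begin{itemize}
\item[\rm(i)] $\sup_k\tau^*(Q_k)<\infty$;
\item[\rm(ii)] the $Q_k$ are Markov, $\sup_k\tau(Q_k)<\infty$, and $\beta_n\to0$.
\end{itemize}
Then for every $s>\sigma$ we have $w_k\Delta_k^2\le2s^2H_k$ for all large $k$.
\end{theorem}

\begin{proof}
Suppose not. Passing to a subsequence, and changing the sign of $f$ if necessary, we can choose $\epsilon_k>0$ with $\epsilon_k\to0$ and
\[
s\sqrt{2H_k/w_k}\le\epsilon_k\le\Delta_k .
\]
Fix $t>0$ and $0<\kappa<1/2$, and let $T=T_k=\lceil t/\epsilon_k^2\rceil$. Then $T\to\infty$ and $T\Delta_k\ge\sqrt{tT}\to\infty$.

Let $P_k'$ and $Q_k'$ be obtained from $P$ and $Q_k$ by changing the law of $X_0$ to $\lambda_k=(\mu\wedge\nu_k)/w_k$, keeping the conditional laws given $X_0$. Then $P_k'\le P/w_*$ and $Q_k'\le Q_k/w_*$. By \eqref{cond:re},
\begin{equation}\label{lin:re}
\RE{Q'_{k,[0,n]}}{P'_{k,[0,n]}}\le\frac{nH_k}{w_k}\le\frac{n\epsilon_k^2}{2s^2}.
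\end{equation}
There are measurable real functions $g_k$, and a constant $K$ independent of $k$, $t$ and $\kappa$, such that
\begin{equation}\label{lin:var}
\E_{Q_k}\Big[\big(S_n-n\Delta_k+g_k(X_n)-g_k(X_0)\big)^2\Big]\le Kn,\qquad1\le n\le T .
\end{equation}
In case (i) take $g_k=0$. In case (ii) apply Lemma~\ref{lem:poisson} to $Q_k$ with $\eta=1/T$ and sum \eqref{poisson} along the path. The terms $\xi$ are martingale differences, so the square root of the left side of \eqref{lin:var} is at most $\sqrt{n(\tau(Q_k)+1)}+1$.

Let $B_k=\{(x,y):|g_k(y)-g_k(x)|>\kappa T\Delta_k\}$. We claim that
\begin{equation}\label{lin:boundary}
P_k'\big((X_0,X_T)\in B_k\big)\to0 .
\end{equation}
Only case (ii) needs proof. Fix $n$. By \eqref{lin:re} and Pinsker's inequality, $\TV{Q'_{k,[0,n]}-P'_{k,[0,n]}}\to0$. Since $P_k'\le P/w_*$, the laws of $S_n$ under $Q_k'$ are tight. As $n/T\to0$ and $T\Delta_k\to\infty$, it follows from \eqref{lin:var} that the probability of $(X_0,X_n)\in B_k$ tends to zero under $Q_k'$, and hence also under $P_k'$. For every $j$, the law of $(X_0,X_j)$ under $P_k'$ is within $\beta_j/w_*$ of $\lambda_k\otimes\mu$ in total variation. Using this for $j=n$ and $j=T$, the upper limit in \eqref{lin:boundary} is at most $\beta_n/w_*$. Letting $n\to\infty$ proves the claim.

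Consider the event $A_k=\{S_T+g_k(X_T)-g_k(X_0)\ge(1-\kappa)T\Delta_k\}$. By \eqref{lin:var} and Chebyshev's inequality, $Q_k'(A_k)\ge1-K/(w_*\kappa^2t)$. Fix $s_1\in(\sigma,s)$. By \eqref{lin:boundary} and Condition~\ref{con:clt},
\[
\limsup_kP_k'(A_k)\le\frac1{w_*}\limsup_kP\big(S_T\ge(1-2\kappa)\sqrt{tT}\big)\le\frac1{w_*}\exp\Big(-\frac{(1-2\kappa)^2t}{2s_1^2}\Big).
\]
For any probability measures $P',Q'$ and any event $A$, the data processing inequality gives $Q'(A)\log(1/P'(A))\le\RE{Q'}{P'}+\log2$. Apply this to $A_k$, use \eqref{lin:re} with $n=T$, and let $k\to\infty$. For all large $t$ we obtain
\[
\Big(1-\frac{K}{w_*\kappa^2t}\Big)\Big(\frac{(1-2\kappa)^2t}{2s_1^2}+\log w_*\Big)\le\frac{t}{2s^2}+\log2 .
\]
Divide by $t$, let $t\to\infty$ and then $\kappa\to0$. This gives $s\le s_1$, a contradiction.
\end{proof}

For geometrically ergodic nominal models the overlap is automatic and the bound is attained.

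\begin{corollary}[Worst-case bias]\label{cor:worst}
Suppose there are a finite function $V\ge1$ and constants $0<\rho<1$ and $b,C>0$ such that
\[
pV\le\rho V+b,\qquad\sup_{|\varphi|\le V}|p^n\varphi(x)-\mu(\varphi)|\le CV(x)\rho^n,\qquad f^2\le CV .
\]
Then every stationary Markov chain $Q$ satisfies, for all $n,L\ge1$,
\begin{equation}\label{tv:bound}
\TV{\nu-\mu}\le\sqrt{nH/2}+CL\rho^n+\frac{H+b/L}{\log(2/(1+\rho))}.
\end{equation}
Moreover, for each finite $K>\tau(P)$ and either sign, as $\eta\downarrow0$,
\[
\sup\big\{\pm\Delta:\ Q\text{ stationary Markov},\ H\le\eta,\ \tau(Q)\le K\big\}=\sqrt{2\tau(P)\eta}+o(\sqrt\eta).
\]
\end{corollary}

\begin{proof}
We start with the tightness argument of Donsker and Varadhan \cite{DV}. For bounded $\varphi$, the Gibbs variational principle and $\nu q=\nu$ give $\nu(\varphi-\log pe^\varphi)\le H$. Take $e^\varphi=\min(V+L,j)$ with $j\ge L$. Then $pe^\varphi\le e^\varphi+b$, so the integrand is at least $-b/L$. Fatou's lemma as $j\to\infty$ yields
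\[
H\ge\nu\Big(\log\frac{V+L}{\rho V+b+L}\Big)\ge\nu(V\ge L)\log\frac2{1+\rho}-\frac bL .
\]
Also $\TV{\nu p^n-\mu}\le\nu(V\ge L)+CL\rho^n$, while $\TV{\nu-\nu p^n}\le\sqrt{nH/2}$ by \eqref{cond:re} and Pinsker's inequality. This proves \eqref{tv:bound}.

By \eqref{tv:bound}, $H\to0$ forces $\TV{\nu-\mu}\to0$. The hypotheses imply $\beta_n\to0$. They also imply that $g=\sum_{n\ge0}p^n(f-\mu(f))$ is $O(\sqrt V)$ and that Condition~\ref{con:clt} holds with $\sigma^2=\tau(P)=\|\xi\|^2$, where $\xi(x,y)=g(y)-pg(x)$ \cite[Chapter 17]{MT}. Here norms and inner products are those of $L^2(\mu\otimes p)$. The upper bound on the supremum now follows from Theorem~\ref{thm:lin}(ii).

For the lower bound we may assume $\tau(P)>0$. Let $q_\epsilon(x,dy)=(1+\epsilon\psi(x,y))p(x,dy)$, where $\psi$ is bounded and $\int\psi(x,y)p(x,dy)=0$. The kernel $p$ is uniformly ergodic in the supremum norms weighted by $V$ and by $\sqrt V$, and $q_\epsilon\to p$ in both operator norms. Uniform ergodicity in such a norm is an open property, and the invariant law and the Poisson solution depend continuously on the kernel \cite{Kartashov}. So $q_\epsilon$ defines a stationary chain $Q_\epsilon$ whose marginal $\nu_\epsilon$ tends to $\mu$ in the $V$-weighted norm, and $\tau(Q_\epsilon)\to\tau(P)<K$. For this chain,
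\[
\Delta=\nu_\epsilon\big((q_\epsilon-p)g\big)=\epsilon\langle\psi,\xi\rangle+o(\epsilon),\qquad H=\tfrac12\epsilon^2\|\psi\|^2+o(\epsilon^2).
\]
Truncating and recentering $\pm\xi$, we can make $\pm\langle\psi,\xi\rangle/\|\psi\|$ arbitrarily close to $\|\xi\|=\sqrt{\tau(P)}$.
\end{proof}

\subsection{Sensitivity bounds in path space}
Sensitivity indices are directional, so we restrict the parameter to a line. Let $P^\theta$, with $\theta$ in an open interval $J$, be stationary Markov chains with marginals $\mu^\theta$. Put $m(\theta)=\mu^\theta(f)$, $\tau(\theta)=\tau(P^\theta)$ and
\[
\I(\theta)=\limsup_{\epsilon\to0}\frac2{\epsilon^2}\min\big\{\RER{P^{\theta+\epsilon}}{P^\theta},\ \RER{P^\theta}{P^{\theta+\epsilon}}\big\}.
\]
When the path FIM exists as the Hessian of the RER, $\I$ is the quantity $v^T\I_{\mathcal H}v$ in \eqref{old:sens}.

\begin{condition}\label{con:dom}
There is a probability measure $R$ with $\mu^\theta\ll R$ for all $\theta\in J$.
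\end{condition}

This is automatic on a countable state space. It also holds whenever the kernels have densities with respect to one measure, as assumed in \cite[Condition 3.1]{DKPP}. It places no restriction on how $\mu^\theta$ varies with $\theta$.

\begin{theorem}[Infinite-time sensitivity]\label{thm:sens}
Assume Condition~\ref{con:dom}.

\noindent{\rm(a)} There is a countable set $N\subset J$ such that, whenever $\theta\notin N$ and $\tau(\theta),\I(\theta)$ are finite,
\begin{equation}\label{dini}
\liminf_{\epsilon\downarrow0}\frac{|m(\theta+\epsilon)-m(\theta)|}{\epsilon}\le\sqrt{\tau(\theta)\I(\theta)} .
\end{equation}
In particular, \eqref{old:sens} holds at every such $\theta$ where the sensitivity index $m'(\theta)$ exists.

\noindent{\rm(b)} Let $m$ be continuous on $[a,b]\subset J$. Suppose that, outside a countable set, $\tau$ and $\I$ are finite and $\sqrt{\tau\I}\le G$, with $G$ integrable on $[a,b]$. Then $m$ is absolutely continuous on $[a,b]$ and
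\[
|m(b)-m(a)|\le\int_a^bG(\theta)\,d\theta .
\]
\end{theorem}

\begin{proof}
(a) For rational $t>0$ and integer $n\ge1$, let
\[
E_{t,n}=\{\theta\in J:\tau_T(P^\theta)\le t\text{ for all }T\ge n\}.
\]
For $j\ge1$, let $N_{t,n,j}$ be the set of $\theta\in E_{t,n}$ for which no $\theta'\in E_{t,n}$ satisfies both $0<\theta'-\theta<1/j$ and $\TV{\mu^{\theta'}-\mu^\theta}<1/j$. The points $(\theta,d\mu^\theta/dR)$ with $\theta\in N_{t,n,j}$ are $1/j$-separated in the separable space $\mathbb R\times L^1(R)$. So each $N_{t,n,j}$ is countable, and so is their union $N$.

Let $\theta\notin N$. Choose a rational $t>\tau(\theta)$, a number $I>\I(\theta)$, and $n$ with $\theta\in E_{t,n}$. There are $\epsilon_j\in(0,1/j)$ with $\theta+\epsilon_j\in E_{t,n}$ and $\TV{\mu^{\theta+\epsilon_j}-\mu^\theta}<1/j$. For large $j$ we can label $P^\theta$ and $P^{\theta+\epsilon_j}$ as $P$ and $Q$, in some order, so that $H<\eta_j:=I\epsilon_j^2/2$. By \eqref{D:tv}, $D<1/j$.

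Fix $y\in(0,1)$ and apply \eqref{window} with $\eta=\eta_j$. The corresponding $T$ tends to infinity with $j$, so eventually $\bar\tau_T\le t$. Hence
\[
\limsup_{j\to\infty}\frac{(m(\theta+\epsilon_j)-m(\theta))^2}{\epsilon_j^2}\le\frac{tI}{1-y}.
\]
Letting $y\downarrow0$, $t\downarrow\tau(\theta)$ and $I\downarrow\I(\theta)$ proves \eqref{dini}.

(b) We use the classical monotonicity argument for Dini derivatives. Let $\eta>0$. By the Vitali--Carath\'eodory theorem there is a lower semicontinuous $G_1\ge G$ with $\int_a^bG_1\le\int_a^bG+\eta$. For either sign put
\[
\Phi(\theta)=\int_a^\theta(G_1+\eta)\pm m(\theta).
\]
By \eqref{dini} and lower semicontinuity, $\limsup_{\epsilon\downarrow0}(\Phi(\theta+\epsilon)-\Phi(\theta))/\epsilon\ge\eta$ for all $\theta\in[a,b)$ outside a countable set $N'$.

Suppose $\Phi(b)<\Phi(a)$. Choose $c\in(\Phi(b),\Phi(a))$ outside $\Phi(N')$, and let $\theta$ be the largest solution of $\Phi(\theta)=c$. Then $\theta\notin N'$ and $\Phi<c$ on $(\theta,b]$, a contradiction. So $\Phi(b)\ge\Phi(a)$, and $\eta\downarrow0$ gives the inequality. It holds on every subinterval, which implies absolute continuity.
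\end{proof}

\subsection{Some practical implications}
The divergence $D$ does not have to be computed. It can be replaced by any upper bound less than one, obtained for instance from \eqref{D:re}, or from \eqref{D:tv} and \eqref{tv:bound}. The latter involves only $H$ and the nominal model.

Theorem~\ref{thm:sens} does not say where the exceptional parameters are, but a given $\theta$ can be cleared by Theorem~\ref{thm:lin}. Suppose that $P^\theta$ satisfies Condition~\ref{con:clt} and that $\RER{P^{\theta+\epsilon}}{P^\theta}=\frac12\I(\theta)\epsilon^2+o(\epsilon^2)$. Then \eqref{old:sens} can fail at $\theta$ only if the stationary measure is discontinuous in total variation at $\theta$, or $\tau^*$ is unbounded near $\theta$.

The smooth case of \cite{DKPP} is also recovered at every point. If $f$ is bounded and $\RE{\mu^{\theta+\epsilon}}{\mu^\theta}=O(\epsilon^2)$, then $D=O(\epsilon^2)$. Letting $\epsilon\to0$ and then $T\to\infty$ in Theorem~\ref{thm:uq}(a) gives \eqref{old:sens}.

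\section{Demonstration examples}

\subsection{Birth/death processes}
Consider the queue on $\{0,1,\dots\}$ that moves from $x$ to $x+1$ with probability $a\in(0,1/2)$, and to $\max(x-1,0)$ otherwise. Let $f(x)=x$. The event of $T$ consecutive upward steps has probability $a^T$ and makes $\sum_{i<T}X_i\ge T(T-1)/2$. So $\Lambda(c)=\infty$ for all $c>0$, and \eqref{old:uq} gives no upper bound.

No bound in terms of $P$, $f$, $H$ and $D$ alone is possible here. Let $\alpha_n$ be uniform on the pairs $(n,n+1)$ and $(n+1,n)$. Let $Q$ be the reversible chain with $\nu\otimes q=(1-\kappa)\mu\otimes p+\kappa\alpha_n$. By convexity $H\le\kappa\log(1/a)$, and $D\le\kappa$, whereas $\Delta=\kappa(n+\frac12-\mu(f))$ is unbounded in $n$.

On the other hand, the hypotheses of Corollary~\ref{cor:worst} hold with $V(x)=\zeta^x$ for $1<\zeta<(1-a)/a$ \cite[Chapter 16]{MT}. Under any constraint $\tau(Q)\le K$ with $\tau(P)<K<\infty$, the worst-case bias for $H\le\eta$ is therefore $\sqrt{2\tau(P)\eta}+o(\sqrt\eta)$.

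For a numerical illustration, take the continuous-time chain on $\{0,1\}$ with birth and death rates $(1,2)$ under $P$ and $(2,1)$ under $Q$. For $f(x)=x$ we have $\Delta=1/3$, $\bar\tau=4/27$, $H=1/3$ and $D=1/10$. The leading term $\sqrt{2\bar\tau H}\approx0.314$ is smaller than the bias. The bound \eqref{ct:rev} gives $0.349$.

\subsection{Random signs and the constants in Theorem~\ref{thm:uq}}
A random sign of mean $c\in(0,1)$ has relative entropy $h(c)=c\log\frac{1+c}{1-c}$ with respect to one of mean $-c$. Put
\[
\Gamma(c)=\Big(\frac{2c^2}{(1-c^2)h(c)}\Big)^{1/2}.
\]
Then $\Gamma(c)=1+c^2/3+O(c^4)$ as $c\to0$, and $\Gamma(c)\to\infty$ as $c\to1$.

\paragraph{The overlap factor.}
Take the state space $\{-1,1,-c,c\}$ with $f(x)=x$, and make $\pm c$ absorbing for both chains. Under $P$ the path is, with probability $w$, a sequence of independent signs of mean $-c$; otherwise it stays at $-c$. Define $Q$ in the same way with $c$ in place of $-c$. Both chains are reversible, and
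\[
\Delta=2c,\qquad\bar\tau=\bar\tau^*=w(1-c^2),\qquad H=wh(c),\qquad\frac{\Delta}{\sqrt{2\bar\tau H}}=\frac{\Gamma(c)}{w}.
\]
Each of $1-D$ and $1-D_1$ equals $w$ times a function of $c$ that tends to $1$ as $c\to0$. So we can adjust $w$ to hold either divergence at any value in $(0,1)$ while $c\to0$. This shows that (c) is optimal for every value of $D_1$, and that (b) is optimal within the factor $1+\sqrt D<2$ for every value of $D$.

\paragraph{The weights.}
Take independent Bernoulli variables with success probabilities $\epsilon$ under $P$ and $z\epsilon$ under $Q$, and let $\epsilon\to0$. Then $D,D_1\to0$. If (b) or (c) held with weights $(1-\omega,\omega)$ in place of $(\frac23,\frac13)$, we would get $(z-1)^2\le2(1+\omega(z-1))\ell(z)$ for all $z>0$. Since $2\ell(z)=(z-1)^2-\frac13(z-1)^3+O((z-1)^4)$, this forces $\omega=\frac13$.

\paragraph{Irreversible dynamics.}
Let a clock run deterministically through $0,1,\dots,n-1$ and repeat, starting from the uniform law, with $n\ge4$. At phase $0$ a new sign is drawn, with mean $-c$ under $P$ and $c$ under $Q$. It is kept at phase $1$ and then erased. Let $f$ be the sign when it is present and $0$ otherwise. Then
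\[
\Delta=4c/n,\qquad H=h(c)/n,\qquad\RE\nu\mu=2h(c)/n,\qquad D_1\le3/n .
\]
Condition on the initial phase. The mean conditional variance of $\sum_{i<T}f(X_i)$ is $(1-c^2)(4T-2)/n$. Its conditional mean ranges over an interval of length at most $2c$. So, for both chains,
\begin{equation}\label{clock}
0\le T\tau_T-(1-c^2)(4T-2)/n\le c^2 .
\end{equation}
Thus $\bar\tau=4(1-c^2)/n$ and $\Delta/\sqrt{2\bar\tau H}=\Gamma(c)$. Letting $c\to1$ shows that without reversibility (c) fails by an unbounded factor, and that $\bar\tau^*$ cannot be replaced by $\bar\tau$ in (b).

Now take $c^2=2/(n+2)$. Then \eqref{clock} gives $\bar\tau^*=\bar\tau$, and \eqref{D:re} gives $D\le(\frac89+o(1))c^4$ as $n\to\infty$. Hence, for large $n$,
\[
\Delta\ge\big(1+\tfrac13\sqrt D\big)\sqrt{2\bar\tau^*H}.
\]
A correction of order $\sqrt D$ in (b) is therefore necessary.

\subsection{Chains with traps}
Given a positive probability vector $\mu$ on a countable set and numbers $r_x\in(0,1]$, define
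\begin{equation}\label{trap}
p(x,y)=(1-r_x)\mathbf 1_{x=y}+r_xa_y,\qquad a_y=\mu(y)r_y/\mu(r).
\end{equation}
This chain is reversible with respect to $\mu$, and its autocovariances are nonnegative. The function $(f-\mu(f))/r$ solves the Poisson equation. It is square integrable in all cases below, so
\begin{equation}\label{trap:tau}
\tau(P)=\sum_x\mu(x)(f(x)-\mu(f))^2(2/r_x-1).
\end{equation}
For two such kernels, data processing gives
\begin{equation}\label{trap:re}
\RE{p'(x,\cdot)}{p(x,\cdot)}\le\mathrm{kl}(r_x',r_x)+r_x'\,\RE{a'}{a},
\end{equation}
where $\mathrm{kl}$ is the relative entropy of Bernoulli laws. If $r'\le r\le1/2$, then $\mathrm{kl}(r',r)\le2r$ and $\mathrm{kl}(r,r')\le\log(r/r')$.

\paragraph{The overlap factor in Theorem~\ref{thm:lin}.}
On $\mathbb Z\setminus\{0\}$ let $f(x)=1/x$. Put $\mu(\pm1)=(1-\kappa)/2$ and $r_{\pm1}=1$. For $|x|\ge2$ let $r_x=2^{-|x|}$, and distribute the remaining mass $\kappa$ in proportion to $8^{-|x|}$. Then $\beta_n\to0$ and $\sigma^2=\tau(P)=1+O(\kappa)$.

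Fix $w\in(0,1]$. For large $k$ let
\[
\mu_k=\mu+\frac{\delta_1-\delta_{-1}}{2k},\qquad\nu_k=w\mu_k+(1-w)\delta_k,\qquad r'=\frac{w\mu_k\,r}{\nu_k},
\]
and let $Q_k$ be the chain \eqref{trap} built from $(\nu_k,r')$. Then $\Delta_k=1/k$ and $w_k\to w$. The vectors $r'$ and $r$ differ only at $k$, where $f(k)=\nu_k(f)$, so $\tau(Q_k)$ is bounded by \eqref{trap:tau}. By \eqref{trap:re},
\[
H_k\le w\,\RE{\mu_k}{\mu}+2^{1-k}=\frac{w+o(1)}{2(1-\kappa)k^2}.
\]
Thus $\liminf_kw_k\Delta_k^2/H_k\ge2(1-\kappa)$. Since $\kappa$ is arbitrary, the constant in Theorem~\ref{thm:lin} is optimal for every limiting overlap $w$.

\paragraph{An exceptional parameter.}
On $\mathbb Z$ let $f(x)=\operatorname{sign}x$, $\mu(x)\propto8^{-|x|}$ and $r_x=2^{-|x|-1}$. These define $P^0$. Let $\chi\ge0$ be smooth and supported in $[-1,1]$, with $\sum_{x\in\mathbb Z}\chi(\cdot-x)=1$. For $0<|\theta|<1/2$ and a smooth $z=z(\theta)\in(0,1)$, define $P^\theta$ by
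\[
\mu^\theta(x)=(1-z)\mu(x)+z\chi(1/\theta-x),\qquad r^\theta_x=\frac{(1-z)\mu(x)r_x}{\mu^\theta(x)}.
\]
The vector $a$ does not depend on $\theta$. We have $r^\theta\le r$, with equality except at the one or two sites with $|x-1/\theta|<1$. Each $p^\theta(x,y)$ is therefore positive and $C^\infty$ on $(-1/2,1/2)$. The observable is bounded, its autocovariances are summable for every $\theta$, and $m(\theta)=z\operatorname{sign}\theta$. By \eqref{trap:re}, as $\theta\to0$,
\[
\RER{P^\theta}{P^0}=O(2^{-1/|\theta|}),\qquad\RER{P^0}{P^\theta}=O\Big(8^{-1/|\theta|}\Big(\frac1{|\theta|}+\log\frac1{1-z}\Big)\Big).
\]
For $z=|\theta|$ we get $\I(0)=0$ but $m(\theta)=\theta$. So \eqref{old:sens} fails at $\theta=0$, although the kernel is smooth and the sensitivity index exists everywhere.

For $1-z=e^{-1/\theta^2}$ we again have $\I(0)=0$, and $m$ jumps from $-1$ to $1$ across the origin. Formula \eqref{trap:tau} gives $\tau(\theta)=O(16^{1/|\theta|}e^{-1/\theta^2})$. With $u=z/(1-z)$ we have $r_x/r^\theta_x=1+u\chi(1/\theta-x)/\mu(x)$. The inequalities $(\mu(x)+u\chi)^2\ge4\mu(x)u\chi$ and $(\chi')^2\le2\|\chi''\|_\infty\chi$ give $(\partial_\theta\log r_x^\theta)^2=O(\theta^{-6}+u\theta^{-4}/\mu(x))$. Hence, by \eqref{trap:re},
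\[
\I(\theta)\le2(1-z)\sum_x\mu(x)r_x(\partial_\theta\log r_x^\theta)^2=O(\theta^{-6}).
\]
So $\tau\I\to0$ at the jump, and continuity of $m$ cannot be omitted from Theorem~\ref{thm:sens}(b).

\subsection{Independent samples with heavy tails}

\paragraph{The variance bound in Theorem~\ref{thm:lin}.}
Let $K(\eta)\to\infty$, arbitrarily slowly, as $\eta\downarrow0$. We show that the condition $\tau^*(Q_k)\le K(H_k)$ is not sufficient. Take independent samples and $f(x)=x$. For an increasing sequence $L_k\ge2k$, let $\mu$ put mass $4^{-k}L_k^{-2}$ at each of $\pm L_k$, $k\ge1$, and the rest at $0$. Then $\tau(P)=2/3$. Obtain $\nu_k$ by moving mass from $0$ to $L_k$ until $\nu_k(L_k)=k^2L_k^{-2}$. Then
\[
\tau^*(Q_k)\le k^2+1,\qquad H_k\le k^2L_k^{-2}\log(4^kk^2),\qquad\Delta_k=(k^2-4^{-k})/L_k .
\]
If $L_k$ grows fast enough, then $H_k\to0$, $w_k\to1$ and $k^2+1\le K(H_k)$. Nevertheless $\Delta_k^2/H_k\to\infty$.

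\paragraph{Any countable set can be exceptional.}
Let $c_1,c_2,\ldots\in J=(0,1)$. For $n\ge1$ choose a step function $u_n$ on $J$ with finitely many jumps, none at any $c_j$, such that $|u_n(\theta)-\theta|\le2^{-n}$ and $u_n(c_j)=c_j$ for $j\le n$. Put $u_0=0$ and $\psi_n=u_n-u_{n-1}$, so that $|\psi_n|\le3\cdot2^{-n}$. Choose $\delta_n\in(0,1]$ such that $u_1,\dots,u_n$ are constant on the open $\delta_n$-neighborhood of each of $c_1,\dots,c_n$.

On $\mathbb Z$ let $f(0)=0$ and $f(\pm n)=\pm4\delta_n^{-3}$. Let $P^\theta$ consist of independent samples from
\[
\mu^\theta(\pm n)=\tfrac14\delta_n^3\max(\pm\psi_n(\theta),0),\qquad n\ge1,
\]
with the remaining mass, at least $1/4$, at $0$. Then $m(\theta)=\sum_n\psi_n(\theta)=\theta$. The measure $\mu^{c_j}$ has finite support, so $\tau(c_j)<\infty$.

If $|\theta-c_j|<\delta_j$, then $\psi_n(\theta)\ne\psi_n(c_j)$ only when $n>j$ and $\delta_n\le|\theta-c_j|$. So $\mu^\theta$ is obtained from $\mu^{c_j}$ by moving mass at most $|\theta-c_j|^3$ from $0$ to new sites, and $\RE{\mu^{c_j}}{\mu^\theta}=O(|\theta-c_j|^3)$. Thus $\I(c_j)=0$ and $m'(c_j)=1$ for every $j$.

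\section{Conclusions}
We have shown that the steady-state bias is controlled by the RER, the IATs of the two models and the overlap of their steady states, with no exponential moments. For reversible dynamics the inequality is optimal for every value of the overlap. For general dynamics it is optimal within a factor less than two. Its correction for small $D$ has the right order $\sqrt D$; we have not determined the best coefficient, which lies between $1/3$ and $1$. When $\Lambda$ is finite and nothing is known about the variance of the true model, \eqref{old:uq} remains the appropriate bound. For sensitivity analysis, the path FIM bound needs no regularity of the stationary measure outside a countable set of parameters, and no smaller class of exceptional sets is possible.

\appendix
\section{Continuous-time Markov processes}\label{app}
Let $P$ and $Q$ be stationary Markov processes with c\`adl\`ag paths. The RER is defined by
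\[
\int\RE{Q^x_{[0,T]}}{P^x_{[0,T]}}\,\nu(dx)=TH,
\]
the left side being additive and monotone in $T$. Formulas for jump processes and diffusions are given in \cite[Appendix A]{DKPP}. Define $\tau_T$ for real $T>0$ using $\int_0^Tf(X_s)\,ds$.

Theorem~\ref{thm:chain}, with the path on $[0,T]$ as second coordinate, gives Theorem~\ref{thm:uq}(a) with $T$ in place of $T-1$. So \eqref{window} holds with $T=9(y-D)/(4\eta)$. The proofs of Theorems~\ref{thm:uq}(b) and \ref{thm:sens} are unchanged. Theorem~\ref{thm:lin} applies to the chain of path segments of unit length, which has the same RER and whose overlap differs from $w_k$ by at most $\sqrt{H_k/2}$.

Finally, let both processes be reversible with $\bar\tau<\infty$, and sample them at multiples of $\delta>0$. The sampled chains are reversible and their RER is at most $\delta H$. For either process, write the autocovariance of $f$ as $\int_{[0,\infty)}e^{-\lambda|t|}\pi(d\lambda)$. The IAT is $\tau=\int(2/\lambda)\,d\pi$, and that of the sampled chain is
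\[
\int\coth(\lambda\delta/2)\,\pi(d\lambda)\le\tau/\delta+\Var(f).
\]
Apply Theorem~\ref{thm:uq}(c), with $D_1\le D+\frac49\delta H$, and let $\delta\to0$. This gives
\begin{equation}\label{ct:rev}
(1-D)\,|\Delta|\le\sqrt{2\bar\tau H}.
\end{equation}

\end{document}
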